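# On classical string configurations of finite total curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete non-minimal classical configurations of the rigid string in $R^3$, with positive tension and finite total curvature, are constructed on every finitely punctured compact Riemann surface. Embedded ones are obtained in every genus. The sharp curvature threshold for the existence of non-minimal configurations is found.

Polyakov's rigid string [1] and a fluid membrane under tension [2] have the same action, which combines the area with the integral of the squared mean curvature. Every minimal surface in $R^3$ is a classical configuration. Those which feel the rigidity are the non-minimal ones, and they are much harder to obtain. Konopelchenko and Landolfi [3] rewrote the Euler–Lagrange equation by means of the generalized Weierstrass formulae [4] and studied several of its reductions. Of the five surfaces which they write out, only the circular cylinder is a non-minimal solution with non-zero tension.

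Later work has treated translation-invariant solutions [5], membrane tethers [6], surfaces of revolution spanning two rings [7], [8] and, numerically, further branches with boundary or periodic conditions [9]. The closest to our construction is [8]. A perturbative calculation there shows that membranes branch off a compact piece of a catenoid when the tension is an eigenvalue of its Jacobi operator. In the opposite direction, McCoy and Wheeler [10] proved that a properly immersed solution with positive tension is a plane if the integral of its squared trace-free curvature is small enough. They remarked that their constant cannot exceed $8\pi$. We know of no earlier proof that complete non-minimal solutions of finite total curvature exist for positive tension, in any topological type.

Here we determine the conformal types of such solutions, construct embedded ones of every genus, and show that $8\pi$ is the correct constant. No symmetry is imposed. The method is to construct surfaces of prescribed small mean curvature near a minimal surface, and then to treat the string equation as a nonlinear eigenvalue problem for that mean curvature.

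All surfaces below are connected, oriented and without boundary. For an immersion $X:M\to R^3$ with unit normal $n$, the mean curvature is defined by $\Delta X=2Hn$, and $K$ is the Gaussian curvature. The second fundamental form has squared norm $|A|^2=4H^2-2K$, and its trace-free part has squared norm $Q=2(H^2-K)$. *Finite total curvature* means $\int|A|^2d\Sigma<\infty$. The action is

$$
S=\mu_0\int d\Sigma+\frac{1}{\alpha_0}W,\qquad W=\int H^2d\Sigma ,
$$

and its Euler–Lagrange equation is [2]

$$
(\Delta+Q)H=2\lambda H,\qquad \lambda=\alpha_0\mu_0 . \tag{1}
$$

We fix $\lambda>0$. A dilation by the factor $a$ replaces $\lambda$ by $\lambda/a^2$ and leaves $W$ unchanged.

We use the generalized Weierstrass formulae of [3], [4] with $s=(s_1,s_2)=(\bar\psi_1,\psi_2)$. They read

$$
s_{\bar z}=p\,(\bar s_2,-\bar s_1),\qquad X_z=\Phi(s)=\big(i(s_1^2+s_2^2),\ s_1^2-s_2^2,\ -2s_1s_2\big), \tag{2}
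$$

where $p$ is real. The metric is $4|s|^4dz\,d\bar z$, and $X_{z\bar z}=2p|s|^2n$ with

$$
n=|s|^{-2}\big(-2\,\mathrm{Im}\,s_1\bar s_2,\ 2\,\mathrm{Re}\,s_1\bar s_2,\ |s_1|^2-|s_2|^2\big).
$$

Thus $H=p/|s|^2$. Where $H>0$, equation (1) is equivalent to the equation of [3] for $\varphi=1/H$,

$$
\varphi_{z\bar z}+\left[2p^2+(\log p^2)_{z\bar z}\right]\varphi-2\lambda p^2\varphi^3=0 . \tag{3}
$$

A solution with $H>0$ everywhere is therefore a global non-singular solution of the system (2), (3).

We recall some facts about complete surfaces. If the negative part of $K$ is integrable, then so is $K$, and $M$ is conformally a compact Riemann surface $\bar M$, of genus $\gamma$ say, minus a finite set $\{P_j\}$ [11]. If the total curvature is finite, then more is true [12], [13]. The immersion is proper. Each end has a conformal coordinate $z$, $|z|>1$, in which the metric is $e^{2\omega}|dz|^2$ with $\omega-(d_j-1)\log|z|$ bounded. The integer $d_j\ge1$ is the multiplicity of the end, and

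$$
-\int K\,d\Sigma=2\pi\Big(2\gamma-2+\sum_j(d_j+1)\Big)\in4\pi\mathbb Z . \tag{4}
$$

Let $X_0$ be a complete non-flat minimal surface of finite total curvature. We denote by $L=\Delta_0+|A_0|^2$ its Jacobi operator and by $\kappa$ the top of the $L^2$ spectrum of $L$. We shall see that $\kappa>0$. If $X_0$ is embedded, then after a rotation its ends are graphs over the $(x_1,x_2)$-plane of functions

$$
f_j=a_j\log r+b_j+O(r^{-1}),\qquad r^2=x_1^2+x_2^2,
$$

and this expansion may be differentiated [14]. The $a_j$ are the logarithmic growths. Following [15], we call $X_0$ *non-degenerate* if every bounded solution of $L\xi=0$ is the normal component of a combination of translations and the rotation about the vertical axis.

Our three results concern 1) conformal types, 2) embedded configurations and 3) the curvature threshold.

**Theorem 1.** *A Riemann surface $M$ carries a complete conformal non-minimal solution of (1) of finite total curvature if and only if $M$ is a compact Riemann surface minus a finite non-empty set. On every such $M$ there are solutions of this kind with $H>0$ everywhere, for which $W$ takes any sufficiently small positive value.*

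**Theorem 2.** *Let $X_0$ be a complete embedded non-flat minimal surface of finite total curvature which is non-degenerate and has distinct logarithmic growths. Dilate it so that $\kappa=2\lambda$. Then $X_0$ belongs to a continuous family $X_t$, $|t|<t_0$, of properly embedded solutions of (1) of finite total curvature, with $tH>0$ everywhere for $t\ne0$. In particular, properly embedded non-minimal solutions of finite total curvature exist in every genus.*

**Theorem 3.** *A complete solution of (1) of finite total curvature which has exactly one end, of multiplicity one, is a plane. A complete solution with $\int Q\,d\Sigma\le8\pi$ is a plane, a catenoid or Enneper's surface. Every number greater than $8\pi$ and sufficiently close to it is the value of $\int Q\,d\Sigma$ on some properly embedded non-minimal solution.*

We begin with an identity. Let $Y$ be the sum of a Killing field of $R^3$ and the dilation field $\sigma x$, where $\sigma$ is a constant. On any surface write $Y=Y^T+\xi n$. The flow of $Y$ changes the area element at the relative rate $2\sigma$, and changes $H$ at the rate $-\sigma H$. The first variation formulae therefore give

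$$
\operatorname{div}Y^T=2\sigma+2H\xi,\qquad (\Delta+Q)\xi=-2\sigma H-2\,dH(Y^T)-2H^2\xi . \tag{5}
$$

Suppose that a function $h$ satisfies $(\Delta+Q)h=kh$ with $k$ constant, and put $e=H-h$. Green's formula and (5) yield

$$
k\,h\xi=\operatorname{div}\big(\xi\nabla h-h\nabla\xi-h^2Y^T\big)-2h\big[(\sigma+H\xi)e+de(Y^T)\big]. \tag{6}
$$

For $h=H$ this is the known Noether identity for membranes (see *e.g.* [16]). It excludes closed solutions of (1). Indeed, on a closed solution (6) with $Y=x$ would give $\int H\,X\cdot n\,d\Sigma=0$, whereas by (5) this integral is minus the area. Together with [11], this proves the "only if" part of Theorem 1.

Both existence theorems rest on the next lemma. Let $X_0:M\to R^3$ be a complete non-flat minimal immersion of finite total curvature, with metric $g_0$. Its Weierstrass data are meromorphic on $\bar M$ [17]. If $w$ is a holomorphic coordinate centred at $P_j$, then in the local coordinate $w^{-d_j}$ the metric $g_0$ tends, with all derivatives, to a constant multiple of the Euclidean metric. Hence Schauder estimates hold uniformly on unit balls, and $|A_0|^2$ tends to zero at infinity together with its derivatives.

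Let $C^{k+1/2}(M)$ be the Hölder space defined by uniform bounds on the unit balls of $g_0$. Put

$$
\rho=(1+|X_0|^2)^{1/2},\qquad B^k=\{h:\ \rho^5h\in C^{k+1/2}(M)\}.
$$

The area growth is quadratic, so $B^k\subset L^2$.

**Lemma.** *One has $\kappa>0$. Suppose that immersions $X[h]$ are given for $h$ near $0$ in $B^2$, with $X[0]=X_0$. Suppose also that the coefficients of the operator $T[h]=\Delta+Q$ of $X[h]$ depend smoothly on $h$ in the norm of $C^{1/2}(M)$. Then there are smooth curves $h_t\in B^2$ and $\kappa_t\in\mathbb R$, defined for small $|t|$, such that*

$$
T[h_t]h_t=\kappa_th_t,\qquad h_0=0,\qquad\kappa_0=\kappa,\qquad th_t>0\ \text{ on }M\text{ for }t\neq0 .
$$

*Proof.* Logarithmic cut-off functions $\eta$ at the punctures have arbitrarily small Dirichlet integral, while $\int|A_0|^2\eta^2$ stays away from zero. Hence $\kappa>0$. Since $|A_0|\to0$ at infinity, the essential spectrum of $L$ lies in $(-\infty,0]$. So $\kappa$ is a simple eigenvalue with a positive eigenfunction $h_*$. Local elliptic estimates show that $h_*\to0$ at infinity.

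We have $|\nabla\rho|\le1$ and $\Delta_0\rho=(2-|\nabla\rho|^2)/\rho>0$. For a large constant $R$, the function $\beta=(R+\rho)^{-5}$ therefore satisfies

$$
\Delta_0\beta\le30R^{-2}\beta\le\tfrac12\kappa\beta .
$$

Fix a compact set $M_0$ outside which $|A_0|^2<\kappa/2$. Comparing $h_*$ with a multiple of $\beta$ outside $M_0$, and using Schauder estimates, we get $h_*\in B^2$.

The same barrier shows that $\Delta_0-\kappa:B^2\to B^0$ is an isomorphism. Indeed, the solutions of $(\Delta_0-\kappa)y=f$ with zero boundary values on an exhaustion of $M$ obey $|y|\le2\kappa^{-1}\beta\sup|f/\beta|$. A subsequence converges to a solution in $B^2$, which is unique by the maximum principle.

Multiplication by $|A_0|^2$ is compact from $B^2$ to $B^0$, so $L-\kappa$ is Fredholm of index zero. Its kernel is spanned by $h_*$. By integration by parts, its range is then the $L^2$-orthogonal complement of $h_*$ in $B^0$.

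As in the Crandall–Rabinowitz argument [18], consider

$$
F(t,y,k)=\big(T[t(h_*+y)]-k\big)(h_*+y),\qquad y\in B^2,\quad y\perp h_* .
$$

This smooth map into $B^0$ vanishes at $(0,0,\kappa)$. Its derivative in $(y,k)$ there is the isomorphism $(\dot y,\dot k)\mapsto(L-\kappa)\dot y-\dot kh_*$. The implicit function theorem gives $y_t$ and $\kappa_t$, and we set $h_t=t(h_*+y_t)$.

For small $|t|$ the function $h_*+y_t$ is positive on $M_0$, and $Q<\kappa_t$ outside $M_0$. The function tends to zero at infinity and cannot have a negative minimum, so it is non-negative. By the strong maximum principle it is positive. ∎

If the mean curvature of $X[h_t]$ equals $h_t$, then

$$
X_t=\sqrt{\kappa_t/2\lambda}\;X[h_t] \tag{7}
$$

solves (1). It is smooth, by Schauder estimates applied alternately to the equation for $h_t$ and to the equation of prescribed mean curvature. It remains to construct suitable families $X[h]$.

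**We turn to the first result.** Let $M=\bar M\setminus\{P_j\}$ with at least one puncture, and let $\Omega$ be the canonical bundle of $\bar M$. We need a global form of (2) (compare [19]). Let $\Lambda$ be a holomorphic line bundle on $\bar M$ with an isomorphism $\Lambda^2\cong\Omega(\sum m_jP_j)$, where $m_j\ge2$. The square of a local holomorphic frame of $\Lambda$ is a form $\theta(w)dw$. It has no zeros, and it has a pole of order $m_j$ at $P_j$. For a pair $s$ of sections of $\Lambda$, the formulae (2) applied to $\theta^{1/2}s$ with $H=h$ become

$$
s_{\bar w}=h\,\bar\theta\,|s|^2(\bar s_2,-\bar s_1),\qquad X_w=\theta\,\Phi(s), \tag{8}
$$

with metric $4|\theta|^2|s|^4|dw|^2$. These equations do not depend on the frame or on the coordinate.

Choose smooth loops $C_1,\dots,C_N$ which meet at a single point and whose union is a deformation retract of $M$. Put

$$
\Pi(s)=\Big(\oint_{C_k}\theta\,\Phi(s)\,dw\Big)_{k=1}^N\in\mathbb C^{3N}.
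$$

For a solution $s$ of the first equation in (8), the form $2\,\mathrm{Re}(\theta\Phi(s)dw)$ is closed. Its primitive $X$ is single-valued exactly when $\mathrm{Re}\,\Pi(s)=0$.

Every complete conformal minimal immersion of finite total curvature has this form with $h=0$. The bundle is the pull-back of $\mathcal O(1)$ by the Gauss map, and $s$ is a holomorphic pair without common zeros on $\bar M$. By a theorem of Pirola [20], every finitely punctured compact Riemann surface admits such an immersion. We may take it non-flat: a flat one exists only for $M=\mathbb C$, where we use Enneper's surface instead. Call its data $(\Lambda_0,s^0)$.

We first replace these by data $(\Lambda,s^*)$ of another non-flat minimal immersion of the same kind, with two additional properties:

(a) $\deg\Lambda>2\gamma-2$;

(b) the derivative of $\Pi$ at $s^*$ maps the holomorphic pairs of sections of $\Lambda$ onto $\mathbb C^{3N}$.

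For this we use a version of the period-dominating sprays of [21]. Let $f$ be meromorphic on $\bar M$ with poles only at the $P_j$, and let $c\in\mathbb C$. The shears

$$
(s_1,s_2)\mapsto(s_1+cfs_2,\ s_2),\qquad (s_1,s_2)\mapsto(s_1,\ s_2+cfs_1)
$$

create no common zeros on $M$. The components of $\Phi$ are an invertible linear combination of $(s_1^2,s_1s_2,s_2^2)$. At $c=0$ this triple has the derivatives

$$
f\,(2s_1s_2,\ s_2^2,\ 0),\qquad f\,(0,\ s_1^2,\ 2s_1s_2). \tag{9}
$$

At $s=s^0$, the periods of the triples (9) span $\mathbb C^{3N}$ as $f$ varies. To see this, suppose that a functional $(\ell_{k1},\ell_{k2},\ell_{k3})_{k\le N}$ annihilates all of them. Then

$$
\sum_k\oint_{C_k}f\,(2\ell_{k1}s_1s_2+\ell_{k2}s_2^2)\,\theta\,dw=0
$$

for all $f$. The union of the loops has no interior, and each component of its complement in $\bar M$ contains a puncture. By the approximation theorems of Bishop and Royden [22], the functions $f$ are therefore dense in the continuous functions on this union. Hence $2\ell_{k1}s_1s_2+\ell_{k2}s_2^2$ vanishes on $C_k$, and so vanishes identically. Since $s_1/s_2$ is not constant, $\ell_{k1}=\ell_{k2}=0$. The second triple in (9) then gives $\ell_{k3}=0$.

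Composing finitely many shears with independent parameters, we thus obtain pairs $s^c$, polynomial in $c\in\mathbb C^q$ and equal to $s^0$ at $c=0$, such that $c\mapsto\Pi(s^c)$ is a submersion at $0$. We include among the shears one whose function $f$ has a pole of very high order at $P_1$.

Let $D_j\ge0$ be the largest order of pole of $s^c$ at $P_j$ as $c$ varies, and put $\Lambda=\Lambda_0(\sum D_jP_j)$. The extra shear ensures (a). All the $s^c$ are holomorphic pairs of sections of $\Lambda$. They have no common zero on $\bar M$ unless $c$ lies in a proper algebraic subset $\mathcal Z\subset\mathbb C^q$.

In suitable holomorphic coordinates near $c=0$, the set $\mathrm{Re}\,\Pi(s^c)=0$ is an open piece of $i\mathbb R^{3N}\times\mathbb C^{q-3N}$. A holomorphic function which vanishes on such a set vanishes identically. So this set contains points $c^*\notin\mathcal Z$ arbitrarily close to $0$. For such a point, $s^*=s^{c^*}$ defines a complete non-flat minimal immersion $X_0$ of finite total curvature. Property (b) holds because the derivatives of $s^c$ in $c$ are holomorphic pairs of sections of $\Lambda$.

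Define $B^2$ by means of this $X_0$. Near $P_j$ the function $\rho$ is comparable to $|w|^{1-m_j}$. Since $m_j\ge2$, we have $|\theta|\le C\rho^2$ and $|\theta_w|\le C\rho^3$. For $h\in B^2$ we also have $|h_w|\le C|\theta||\nabla h|=O(\rho^{-3})$. Hence $h\bar\theta=O(\rho^{-3})$, and its first derivatives in $w,\bar w$ are $O(\rho^{-1})$. So $h\bar\theta$ extends across $P_j$ as a $C^1$ function, with norm at most $C\|h\|_{B^2}$.

It follows that

$$
(s,h)\mapsto\Big(\big[s_{\bar w}-h\bar\theta|s|^2(\bar s_2,-\bar s_1)\big]d\bar w,\ \ \mathrm{Re}\,\Pi(s)\Big) \tag{10}
$$

is a smooth map of Banach spaces. Here $s$ is of class $C^{3/2}$ on the *compact* surface $\bar M$, and the first component is of class $C^{1/2}$ on $\bar M$.

At $(s^*,0)$ the derivative of (10) in $s$ is $(\bar\partial,\ \mathrm{Re}\,D\Pi)$. By (a) and Serre duality, $H^1(\bar M,\Lambda)=0$, so $\bar\partial$ is onto. By (b) the whole derivative is onto, and its kernel is finite-dimensional. The implicit function theorem gives zeros $s[h]$ of (10), depending smoothly on $h$, with $s[0]=s^*$.

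For small $h$ the pair $s[h]$ has no common zeros. Hence (8) defines a conformal immersion $X[h]$ of $M$ with mean curvature $h$. Its metric is $e^{2\omega}g_0$ with $e^\omega=|s[h]|^2/|s^*|^2$, and

$$
T[h]=e^{-2\omega}\big(\Delta_0+|dn|^2_{g_0}\big)-2h^2 .
$$

Both $\omega$ and $n$ depend smoothly on $h$ in $C^{3/2}(\bar M)$, which embeds continuously in $C^{3/2}(M)$. So the Lemma applies, and (7) solves (1), with $H>0$ for $t>0$.

This solution is complete because $\omega$ is bounded. It has finite total curvature because $\int|A|^2d\Sigma$ is the Dirichlet integral of $n\in C^1(\bar M)$. Finally, $W(X_t)$ is continuous in $t$, vanishes at $t=0$ and is positive for $t>0$. Theorem 1 is proved. ∎

**For the second result** we must keep the ends embedded, so we let the conformal structure vary and work with graphs over $X_0$. Let $C^{k+1/2}_\delta$ consist of the locally $C^{k+1/2}$ functions $v$ for which, on each end, $R^\delta v(R\,\cdot)$ is bounded in $C^{k+1/2}(\{1\le r\le2\})$ uniformly for large $R$. Let $\chi_j$ be a cut-off function equal to $1$ far out on the $j$-th end. Put

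$$
\mathcal V=C^{5/2}_{1/2}\oplus\operatorname{span}\{\chi_j,\ \chi_j\log r\},\qquad \mathcal Y=C^{1/2}_{5/2}.
$$

The inclusion $B^2\subset\mathcal Y$ is continuous.

Choose a smooth vector field $\nu$ along $X_0$ with $\nu\cdot n_0=1$ which is vertical outside a compact set. For $v\in\mathcal V$, the ends of $X_0+v\nu$ are graphs of functions

$$
f=a\log r+b+\tilde f,\qquad \tilde f\in C^{5/2}_{1/2}. \tag{11}
$$

The linear part of the mean curvature operator annihilates $a\log r+b$, and its nonlinear terms are of order $r^{-4}$. Hence $v\mapsto H(X_0+v\nu)$ is a smooth map from a neighbourhood of $0$ in $\mathcal V$ to $\mathcal Y$. Its derivative at $0$ is $\frac12L$.

Let $\mathcal J$ be the space of solutions of $L\xi=0$ which tend to zero at all ends. The vertical translation gives a solution with limits $\pm1$. So, by non-degeneracy, $\mathcal J$ has a basis $\xi^0_l=Y_l\cdot n_0$ in which each $Y_l$ is a horizontal translation or the rotation about the vertical axis.

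We claim that every $u\in\mathcal Y$ which is $L^2$-orthogonal to $\mathcal J$ lies in $L\mathcal V$. This is standard linear theory (see [15], [23]), and we include the argument. Write $g_0=e^{2\tau}\bar g$ with $\bar g$ a smooth metric on $\bar M$. The operator

$$
\bar L=e^{2\tau}L=\Delta_{\bar g}+|dn_0|^2_{\bar g}
$$

has smooth coefficients on $\bar M$, and $\mathcal J$ consists of the elements of $\ker\bar L$ which vanish at all $P_j$. Near $P_j$ one has $r=|w|^{-1}(\mathrm{const}+O(|w|))$, so $\bar u=e^{2\tau}u=O(|w|^{-3/2})$ is integrable.

The functional defined by $\bar u$ on $\ker\bar L$ vanishes on $\mathcal J$. It is therefore a combination of the evaluations at the $P_j$. By the Fredholm alternative, for suitable constants $k_j$ the equation

$$
\bar Lv=\bar u+\sum_jk_j\delta_{P_j}
$$

has a distributional solution. This solution lies in $L^q$ for all finite $q$, so the local logarithmic potential of $|dn_0|^2_{\bar g}\,v$ is $C^1$. That of $\bar u$ is a constant plus $O(|w|^{1/2})$. Thus

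$$
v=\frac{k_j}{2\pi}\log|w|+\mathrm{const}+O(|w|^{1/2}),
$$

and Schauder estimates on annuli give $v\in\mathcal V$. This proves the claim.

Choose $\zeta_k\in C_c^\infty(M)$ with $\int\zeta_k\xi_l^0\,d\Sigma_0=\delta_{kl}$. By the claim, the operator $(v,c)\mapsto\frac12Lv-\sum c_k\zeta_k$ maps onto $\mathcal Y$. Its kernel is finite-dimensional, since for its elements $\bar Lv$ lies in the span of the $e^{2\tau}\zeta_k$ and the $\delta_{P_j}$. The implicit function theorem gives smooth maps $v[h]$ and $c[h]$, vanishing at $h=0$, such that $X[h]=X_0+v[h]\nu$ has mean curvature

$$
H=h+e,\qquad e=\sum_kc_k[h]\,\zeta_k .
$$

The differential of $X[h]$ depends smoothly on $h$ in $C^{3/2}(M)$. So the Lemma applies and gives $h_t$ and $\kappa_t$.

We now show that $c=c[h_t]$ vanishes. Removing such multipliers by Euclidean invariance is a familiar device; see *e.g.* [23]. We work on $X[h_t]$, which is of class $C^4$ by elliptic regularity, and put $\xi_l=Y_l\cdot n$.

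Let $e_r$ be the radial unit vector, $\vartheta$ the polar angle, and $J=(1+|\nabla f|^2)^{1/2}$. On an end (11), the flux of $Y_l^T$ through the curve $r=R$ is

$$
\int_0^{2\pi}\Big[J\,Y_l\cdot e_r-J^{-1}f_r\,(Y_l\cdot\nabla f)\Big]R\,d\vartheta .
$$

For a translation this is $O(R^{-1})$, since $Y_l\cdot e_r$ has mean zero and $|\nabla f|=O(r^{-1})$. For the rotation it is $O(R^{-1/2})$, since $Y_l\cdot e_r=0$ and $f_\vartheta=O(r^{-1/2})$. So the first formula in (5) gives $\int H\xi_l\,d\Sigma=0$, that is,

$$
\sum_kc_k\int\zeta_k\xi_l\,d\Sigma=-\int h_t\xi_l\,d\Sigma . \tag{12}
$$

Next we integrate (6) with $\sigma=0$ and $k=\kappa_t$. There is no contribution from infinity, because $h_t$ and $\nabla h_t$ are $O(\rho^{-5})$, while $\xi_l$, $\nabla\xi_l$ and $Y_l$ are $O(\rho)$. Since $e$ is supported in a fixed compact set, we obtain

$$
\kappa_t\Big|\int h_t\xi_l\,d\Sigma\Big|=2\Big|\int h_t\big[H\xi_le+de(Y_l^T)\big]d\Sigma\Big|\le C|t|\,|c| .
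$$

The matrix on the left of (12) tends to the identity as $t\to0$. Hence $|c|\le C|t||c|$, and $c=0$ for small $|t|$. Thus $H=h_t$, and (7) solves (1).

By (11) we have $|A|=O(r^{-2})$, so the total curvature is finite. The logarithmic growths of $X_0$ are distinct, so $|f_i-f_j|\ge C^{-1}\log r$ for $i\ne j$ and large $r$. The perturbation moves these graphs vertically by at most $C|t|\log r$, so they remain disjoint. On the remaining compact part, $X[h_t]$ is $C^1$-close to an embedding. Hence $X_t$ is a proper embedding for small $|t|$.

It remains to exhibit a suitable $X_0$ in each genus. The catenoid has opposite non-zero growths. It is non-degenerate because one can take $\bar L=\Delta_{S^2}+2$, whose kernel is three-dimensional. For every $\gamma\ge1$, the Costa–Hoffman–Meeks surface [24] is embedded, has genus $\gamma$, and has three ends with growths $-a,0,a$, where $a>0$. By Nayatani [25] and Morabito [26], its space of bounded Jacobi fields has dimension four, and it is non-degenerate. Theorem 2 is proved. ∎

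**Finally we prove the third result.** We first show that $|A|\to0$ at infinity on every complete solution of finite total curvature. We use the point-selection argument of [27].

Suppose that $|A|(x_k)\ge\varepsilon>0$ along a divergent sequence. Let $y_k$ maximize $(1-\operatorname{dist}(y,x_k))|A|(y)$ on the closed unit geodesic ball about $x_k$, and dilate the surface by the factor $|A|(y_k)\ge\varepsilon$. We obtain geodesic balls of radius $\varepsilon/2$ on which $|A|\le2$, with $|A|=1$ at the centre. On them (1) holds with a constant at most $\lambda/\varepsilon^2$.

Near its centre, each ball is a graph over a disc of fixed radius, with bounded $C^2$ norm. By (1), both $H$ and $\Delta H$ are bounded, so $H$ is bounded in $C^1$ on a smaller disc. Schauder estimates then bound the graph in $C^{5/2}$ near the centre. Hence $\int|A|^2d\Sigma$ over each ball is at least a fixed positive number. This integral is scale invariant, and the original balls leave every compact set. This contradicts finite total curvature.

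Now assume that there is exactly one end and that it has multiplicity one. The metric on the end is $e^{2\omega}|dz|^2$ with $\omega$ bounded, and (1) reads

$$
4H_{z\bar z}=e^{2\omega}(2\lambda-Q)H .
$$

For large $|z|$ the coefficient on the right lies between two positive constants, and $H\to0$. Comparison with $e^{-\varepsilon|z|}$ for small $\varepsilon>0$, followed by the interior gradient estimate, gives

$$
|H|+|\nabla H|=O(e^{-\varepsilon|z|}).
$$

We may therefore integrate (6) over $M$ with $h=H$. Taking for $Y$ the translations and the dilation, we get

$$
\int_MH\,n\,d\Sigma=0,\qquad\int_MH\,X\cdot n\,d\Sigma=0 . \tag{13}
$$

The function $X_{z\bar z}=\frac12e^{2\omega}Hn$ decays exponentially. Its Cauchy transform over the end is thus a constant multiple of $1/z$ plus $O(|z|^{-2})$. Subtracting this transform from the bounded function $X_z$ leaves a bounded holomorphic function. Hence

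$$
X_z=c_0+\frac{c_1}{z}+O(|z|^{-2}).
$$

Here $c_0\ne0$ because $\omega$ is bounded, and $c_0\cdot c_0=0$ by conformality.

Write $z=re^{i\vartheta}$, and let $M_R$ be $M$ with the set $|z|>R$ removed. Then

$$
\oint_{|z|=R}X_z\,dz=\frac i2\int_0^{2\pi}X_r\,R\,d\vartheta=i\int_{M_R}H\,n\,d\Sigma ,
$$

so $c_1=0$ by (13). After a rotation of $R^3$ and a rescaling of $z$, we have $c_0=\frac12(1,-i,0)$.

Put $Z=X_1+iX_2$. Then $Z=O(|z|)$ and $Z_z\to1$. Also $(X_3)_z=O(|z|^{-2})$, so $X_3$ is bounded. The conformality relation $Z_z\overline{Z_{\bar z}}+(X_3)_z^2=0$ gives $Z_{\bar z}=O(|z|^{-4})$.

Choose the sign of $n$ so that $n_3\,d\Sigma=dX_1\wedge dX_2$. From $\Delta|X|^2=4+4H\,X\cdot n$ and Stokes' theorem,

$$
2\int_{M_R}(1+H\,X\cdot n)\,d\Sigma=\int_0^{2\pi}X\cdot X_r\,R\,d\vartheta,\qquad
2\int_{M_R}n_3\,d\Sigma=\int_0^{2\pi}\mathrm{Im}(\bar ZZ_\vartheta)\,d\vartheta .
$$

We subtract these formulae and use $rZ_r=zZ_z+\bar zZ_{\bar z}$ and $Z_\vartheta=i(zZ_z-\bar zZ_{\bar z})$. The result is

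$$
2\int_{M_R}(1-n_3)\,d\Sigma=\int_0^{2\pi}\Big[2\,\mathrm{Re}\big(\bar z\bar ZZ_{\bar z}\big)+R\,X_3(X_3)_r\Big]d\vartheta-2\int_{M_R}H\,X\cdot n\,d\Sigma .
$$

As $R\to\infty$, the first integral on the right is $O(R^{-1})$, and the second tends to zero by (13). Since $1-n_3\ge0$, we conclude that $n_3\equiv1$. The complete surface is therefore a plane. This is the first assertion of Theorem 3.

Next let $X$ be any complete solution with $\int Q\,d\Sigma\le8\pi$. It is not closed. Since $K\ge-Q/2$, the negative part of $K$ is integrable, and so $K$ is integrable. Hence $H^2=K+Q/2$ is integrable too, and the total curvature is finite. We have

$$
\int Q\,d\Sigma=2W-2\int K\,d\Sigma . \tag{14}
$$

By (4), $-\int K\,d\Sigma$ is a non-negative multiple of $4\pi$. If it is zero, then there is exactly one end, of multiplicity one, and the surface is a plane. Otherwise (14) forces $W=0$ and $\int K\,d\Sigma=-4\pi$. By Osserman's classification [17], a complete minimal surface with this total curvature is a catenoid or Enneper's surface.

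For the last assertion, take the family of Theorem 2 issuing from the catenoid. Its members have genus zero and two ends of multiplicity one. By (4) and (14) they satisfy $\int Q\,d\Sigma=8\pi+2W(X_t)$, and $W(X_t)$ takes all small positive values. Theorem 3 is proved. ∎

In particular, for oriented surfaces with positive tension and no pressure term, the optimal constant in the theorem of [10] is $8\pi$.

We close with three examples. The first is the catenoid $a(\cosh x\cos y,\ \cosh x\sin y,\ x)$. The embedded family branches off at the unique neck radius $a$ for which

$$
h_*''+\frac{2}{\cosh^2x}\,h_*=2\lambda a^2\cosh^2x\;h_*
$$

has a positive decaying solution. It contains configurations with $H>0$ and configurations with $H<0$.

The second is the Costa–Hoffman–Meeks surface of genus $\gamma$. It yields embedded three-ended configurations with $\int Q\,d\Sigma=8\pi(\gamma+2)+2W$.

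The third is Enneper's surface, for which $M=\mathbb C$, $\Lambda=\mathcal O(1)$ and $s^*=(1,z)$. Properties (a) and (b) hold without modification. We obtain simply connected non-minimal configurations with one end of multiplicity three. So the hypothesis of multiplicity one in Theorem 3 cannot be dropped.

The configurations constructed here have small $W$, and their stability has not been examined. We also leave open whether there are embedded configurations with a topology that is impossible for minimal surfaces, such as positive genus with two ends.
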